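\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\pw}{\operatorname{pw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Planar Graphs and Rerouting of Edges]
{Embeddings of Planar Graphs into Surfaces \\ and Rerouting of Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a planar graph whose vertices are pinned to a closed surface
$\Sigma$. We ask whether two embeddings of $G$, each lying in a disc, can be
transformed into one another by redrawing one edge at a time, without
crossings. This is always possible if $\Sigma$ is non-orientable, and it fails
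for some $G$ on every orientable surface. The genus needed in the orientable
case is bounded below in terms of treewidth and above in terms of pathwidth.
\end{abstract}

\maketitle

\section{Introduction}\label{A}

Let $G$ be a graph whose vertices are fixed points of a closed surface
$\Sigma$. A \emph{move} on an embedding of $G$ replaces one edge by another
curve with the same endpoints, so that the result is again an embedding. We
study the equivalence relation generated by moves, for $G$ planar.

We show that on a non-orientable surface, even the projective plane, all
embeddings of $G$ that lie in discs are equivalent. On an orientable surface the
situation is different. If $G$ is large enough in the sense of treewidth, then
such an embedding is not equivalent to its mirror image. The least genus
$\gamma(G)$ at which all these embeddings become equivalent satisfies
$$\frac{\tw(G)-80}{144}\ <\ \gamma(G)\ \leq\ \pw(G)+1 ,$$
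where $\tw$ and $\pw$ denote treewidth and pathwidth. It follows that the
largest value of $\gamma$ on graphs with $n$ vertices has order $\sqrt n$. For
3-connected graphs with bounded degrees and face lengths we show that $\gamma(G)$
has the order of $\pw(G)$. For an arbitrary planar graph our two bounds may
differ by a factor of order $\log n$, and we do not close this gap.

The problem was introduced in [I], where it was shown that two disjoint edges
can always be rerouted on the torus, though not in the plane. The strongest
positive results are those of [B], for orientable surfaces of positive genus:
forests, planar graphs with a fixed rotation system, and series-parallel graphs.
General planar graphs, and the corresponding questions on non-orientable
surfaces, are left open there (see [B, Table 1], Open Problems 2 and 3). These
are the cases treated here.

The positive results are proved in two steps. We first reach the target
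embedding up to a homeomorphism of $\Sigma$, and then deal with the
homeomorphism. The same division, together with the device of moving the feet of
tubes, is used for regular homotopies of surfaces in [N]. Our second step rests
on familiar relations in surface braid groups ([Bi], [V]). The negative results
use the rank of the mod 2 intersection form as a bound on genus, as in [M].

\section{Rotation Systems}\label{B}

Graphs are finite and simple. We refer to [MT] for embeddings and to [Bo] for
treewidth and pathwidth. A \emph{rotation system} $\pi$ of $G$ is a cyclic order
of the edges at each vertex. It determines a cellular embedding of each
component in a closed oriented surface, and $g(\pi)$ denotes the sum of the
genera of these surfaces. We call $\pi$ \emph{planar} if $g(\pi)=0$. Reversing
all the cyclic orders gives the \emph{mirror} system $\bar\pi$. A \emph{corner}
is the gap between two consecutive edges at a vertex.

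Deleting edges does not increase the genus. Suppose two vertices are identified,
by inserting the edges of one into a corner of the other. Then the genus rises
by at most 1, and it is unchanged if the two vertices lie in different
components.

\begin{dfn}\label{d1}
Two rotation systems of $G$ are \emph{adjacent} if they agree on $G-e$ for some
edge $e$. They are \emph{$g$-joined} if they are the ends of a sequence of
systems of genus at most $g$, in which consecutive systems are adjacent.
\end{dfn}

\begin{lemma}\label{up}
Any two rotation systems $\pi,\pi'$ of $G$ are $(g(\pi)+g(\pi')+\pw(G))$-joined.
\end{lemma}

\begin{proof}
Take a path decomposition of width $\pw(G)$. List the edges $e_1,\dots,e_m$
according to the first bag that contains both of their ends. At each vertex
choose linear orders of the edges inducing $\pi$ and $\pi'$. Let $\sigma_t$ be
the system which at each vertex lists first the edges $e_i$ with $i>t$, in the
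order of $\pi$, and then those with $i\leq t$, in the order of $\pi'$. Then
$\sigma_0=\pi$, $\sigma_m=\pi'$, and $\sigma_{t-1},\sigma_t$ agree on $G-e_t$.

A vertex that meets edges of both kinds lies in the first bag containing both
ends of $e_t$. So $\sigma_t$ is obtained from the disjoint union of a subsystem
of $\pi$ and a subsystem of $\pi'$ by at most $\pw(G)+1$ identifications of
vertices. The first identification joins different components, and the bound
follows.
\end{proof}

Let $G$ be connected and embedded in the sphere. Take a simple closed curve that
meets $G$ in at most two points, which are vertices. Reflect one side of the
curve, keeping these vertices fixed. The resulting change of the rotation system
is called a \emph{flip}.

\begin{lemma}\label{flip}
Any two planar rotation systems of a connected graph are related by a sequence
of flips.
\end{lemma}

\begin{proof}
For 2-connected graphs this is Whitney's theorem, see [MT, Section 2.6]. Let $v$
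be a cut vertex. Call the set of edges from $v$ to one component of $G-v$ a
\emph{branch}.

Suppose that a union $U$ of branches is an interval at $v$, and let $vu$ be the
next edge. Reflect a disc, bounded by a curve through $v$ and $u$, which
contains just the edge $vu$ and the part of $G$ reached through $U$. Then
reflect that part back, using a curve through $v$ alone. The two flips move $U$
past $vu$ and change nothing else. So $U$ can be moved to any corner of the
remaining edges.

In a planar system no two branches interlace. Hence, in any collection of
branches, some branch is an interval once the edges outside the collection are
ignored. We can therefore turn the branches into intervals one at a time, and
put them in any order. By moving the union of the other branches, we can also
make any given edge the first one of its branch. Thus two planar systems that
agree on every block are related by flips.

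It remains to perform a flip of one block $B$ without changing the other blocks.
Arrange that at each vertex of $B$ the edges outside $B$ form an interval. The
curve of the flip may be chosen to avoid the parts of $G$ that hang from $B$. We
flip $G$ along it, and then reflect back each hanging part that was reflected,
using a curve through its vertex of attachment.
\end{proof}

For the lower bounds we use the following game on a graph $K$. Searchers are
placed on vertices and removed from them. Initially all edges are contaminated.
An edge becomes clear when both its ends are occupied. It is contaminated again
if it is joined to a contaminated edge by a path with no occupied vertex. We
need this theorem ([KP], [BS]): if all edges can be made clear using at most $s$
searchers at a time, then $\pw(K)\leq s-1$.

\begin{lemma}\label{low}
Let $H$ be a 3-connected plane graph with rotation system $\pi$, and let $\F$ be
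the set of boundary cycles of its bounded faces. Assume that each member of $\F$
meets at most $D$ other members. Let $K$ be the graph on $\F$ in which two
cycles are adjacent if they share an edge. If $\pi$ and $\bar\pi$ are
$g$-joined, then $\pw(K)\leq 2gD+5$.
\end{lemma}

\begin{proof}
Direct each $F\in\F$ as a facial walk of $\pi$. Given a rotation system $\sigma$
of genus at most $g$, call $F$ \emph{positive} if it is a facial walk of
$\sigma$, \emph{negative} if its reverse is one, and \emph{bad} otherwise. Since
all degrees are at least 3, no cycle is both positive and negative. We make
three observations.

(a) \emph{At most $2gD$ cycles are bad.} Let $\omega$ be the intersection form
mod 2 of the surface of $\sigma$, regarded as a form on the cycle space
$H_1(H,\Z/2)$. It is alternating, its rank is at most $2g$, and $\F$ is a basis
of the cycle space.

Let $F$ be bad. Then edges leave $F$ on both of its sides in the surface of
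$\sigma$. As $H$ is 3-connected, $F$ is an induced cycle and $H-V(F)$ is
connected. So there is a path which leaves $F$ on one side and returns to it on
the other. Closing this path along $F$ gives a cycle $C$ with $\omega(C,F)=1$.
Hence the column of $F$ in the matrix of $\omega$ is non-zero.

Choose at most $2g$ members of $\F$ whose rows span the row space of this
matrix. Every bad $F$ has $\omega(F',F)=1$ for one of the chosen cycles $F'$.
Then $F\neq F'$ and $F$ meets $F'$, which proves (a).

(b) \emph{No positive cycle is adjacent in $K$ to a negative one.} Otherwise two
different facial walks of $\sigma$ would traverse the common edge in the same
direction.

(c) \emph{If $\sigma,\sigma'$ agree on $H-e$, then at most 6 cycles have
different types for $\sigma$ and $\sigma'$.} At most two cycles of $\F$ contain
$e$. If any other cycle changes its type, then it or its reverse is a facial
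walk of the common system on $H-e$, and $\sigma$ or $\sigma'$ inserts $e$ into a
corner of this walk. There are at most four such corners.

Now let $\pi=\sigma_0,\dots,\sigma_m=\bar\pi$ be a sequence as in Definition
\ref{d1}. We search $K$ so that at stage $t$ the occupied vertices are the bad
cycles of $\sigma_t$, and every edge of $K$ with a negative end is clear. At
stage 0 all cycles are positive, so this holds trivially.

To pass to stage $t+1$, place searchers also on the cycles that change type. By
(a) and (c), at most $2gD+6$ searchers are in use. Consider an edge $FF'$ with
$F$ negative for $\sigma_{t+1}$. If $F$ or $F'$ was negative for $\sigma_t$, the
edge is already clear. Otherwise $F$ has changed type, so it is occupied. By
(b), $F'$ is not positive for $\sigma_{t+1}$. So $F'$ has changed type or was
bad, and it too is occupied. Thus the edge is clear.

Now remove the searchers from the cycles that are not bad for $\sigma_{t+1}$. By
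(b), the edges with a negative end stay clear. At stage $m$ every cycle is
negative, so all of $K$ is clear.
\end{proof}

\begin{cor}\label{c1}
Let $\pi$ be a planar rotation system of a graph $G$, and let $g\geq 1$. In each
of the following cases, $\pi$ and $\bar\pi$ are not $g$-joined.
\begin{enumerate}
\item $\tw(G)\geq 144g+80$.
\item $G$ is 3-connected, its degrees are at most $\Delta$, all its faces but
possibly one have length at most $\ell$, and $\pw(G)\geq 2g\ell^2\Delta$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $k=12g+6$. Let $H$ be the wall with $k$ rows of $k$ bricks, with its
vertices of degree 2 suppressed. The corresponding graph $K$ is the $k\times k$
grid with a diagonal in each square. The dual of $H$ is $K$ together with a
vertex joined to its boundary cycle. This is a simple triangulation, so $H$ is
cubic and 3-connected. Lemma \ref{low} applies with $D=6$. Since
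$\pw(K)\geq k>12g+5$, the two planar systems of $H$ are not $g$-joined.

The wall is a subgraph of the $r\times r$ grid, where $r=2k+2$. By [RST], a
planar graph with no $r\times r$ grid minor has treewidth at most $6r-5$, which
equals $144g+79$. So $H$ is a minor of $G$. As $H$ is cubic, $G$ contains a
subdivision of $H$. Each edge of $G$ lies in at most one subdivided edge. So a
sequence joining $\pi$ to $\bar\pi$ would restrict to a sequence joining the two
planar systems of $H$, with no increase of genus.

(2) Make the exceptional face the unbounded one, and apply Lemma \ref{low} to
$G$ with $D=\ell(\Delta-1)$. In a path decomposition of $K$, replace every cycle
by its vertices. This gives a path decomposition of $G$. Indeed, every edge lies
on a bounded face, and the bounded faces at a vertex form a connected subgraph
of $K$. So if $\pi$ and $\bar\pi$ are $g$-joined, then
$$\pw(G)+1\ \leq\ \ell\,\bigl(2g\ell(\Delta-1)+6\bigr)\ \leq\ 2g\ell^2\Delta ,$$
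contrary to the assumption.
\end{proof}

\section{Statement of Main Results}\label{C}

From now on $\Sigma$ is a closed connected surface other than the sphere,
oriented if it is orientable. The vertex set $V$ of $G$ is a fixed finite subset
of $\Sigma$. In an \emph{embedding} of $G$, the edges are piecewise smooth arcs
with disjoint interiors, which avoid $V$ except at their ends and leave each
vertex in distinct directions.

\begin{dfn}\label{d2}
Two embeddings differ by a \emph{move} if they agree on all edges but one. They
are \emph{equivalent}, written $f\sim f'$, if they are related by a finite
sequence of moves.
\end{dfn}

\begin{dfn}\label{d3}
An embedding is \emph{flat} if a regular neighborhood of its image is
homeomorphic to a subset of the sphere. If $\Sigma$ is oriented, then a
\emph{mirror image} of $f$ is any embedding whose rotation system is the mirror
of that of $f$.
\end{dfn}

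Every embedding that lies in a disc is flat. If $\Sigma$ is oriented, it has a
mirror image that lies in a disc as well. We prove the following two theorems.

\begin{thm}\label{t1}
If $\Sigma$ is non-orientable, then any two flat embeddings of a planar graph
are equivalent.
\end{thm}

\begin{thm}\label{t2}
Let $\Sigma$ be orientable of genus $g\geq1$, and let $G$ be planar.
\begin{enumerate}
\item If $g>\pw(G)$, then any two flat embeddings of $G$ are equivalent. More
generally, an embedding whose rotation system has genus less than $g-\pw(G)$ is
equivalent to every flat embedding.
\item If $\tw(G)\geq144g+80$, then no flat embedding of $G$ is equivalent to a
mirror image of itself.
\item The conclusion of \textup{(2)} also holds if $G$ is 3-connected with
degrees at most $\Delta$, all its faces but possibly one have length at most
$\ell$, and $\pw(G)\geq 2g\ell^2\Delta$.
\end{enumerate}
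\end{thm}

Let $\gamma(G)$ be the least $g\geq1$ such that all flat embeddings of $G$ in
the orientable surface of genus $g$ are equivalent. Theorem \ref{t2} gives the
bounds stated in Section \ref{A}, and also:

\begin{cor}\label{c2}
The maximum of $\gamma(G)$ over planar graphs with $n$ vertices is
$\Theta(\sqrt n)$. The maximum over those of treewidth at most 11 is
$\Theta(\log n)$.
\end{cor}

\begin{proof}
A planar graph has pathwidth $O(\sqrt n)$, and every graph has pathwidth
$O((\tw(G)+1)\log n)$, see [Bo]. This gives the upper bounds. Square grids give
the first lower bound.

For the second, choose three disjoint faces of the icosahedron. Glue copies of
the icosahedron along these faces, in the pattern of a complete binary tree of
height $h$. The result is a triangulation of the sphere with $\Theta(2^h)$
vertices, degrees at most 8, and treewidth at most 11. It has the binary tree as
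a minor, so its pathwidth is at least $h/2$. Now apply Theorem \ref{t2}(3).
Other values of $n$ are obtained by adding isolated vertices.
\end{proof}

\section{Slides, Twists and Equivalent Embeddings}\label{D}

Embeddings that are isotopic relative to $V$ are equivalent. Indeed, after
rounding corners, which takes one move per edge, they are joined by a smooth
family $f_t$ of embeddings. If $s$ is close to $t$, then taking some edges from
$f_s$ and the others from $f_t$ gives an embedding. So $f_s\sim f_t$, and we
conclude by compactness. We therefore work up to isotopy relative to $V$.

Let $\M$ be the group of isotopy classes, relative to $V$, of homeomorphisms of
$\Sigma$ that fix $V$ pointwise. If $\Sigma$ is orientable, we require them to
preserve the orientation. The group $\M$ acts on embeddings and preserves
$\sim$.

\begin{dfn}\label{d4}
We write $f\approx f'$ if $f\sim hf'$ for some $h\in\M$. We let $\M_f$ be the
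set of $h\in\M$ with $hf\sim f$.
\end{dfn}

The relation $\approx$ is an equivalence relation. The set $\M_f$ is a subgroup
of $\M$, and it depends only on the equivalence class of $f$.

The regular neighborhood of $f$, with the graph inside it, is described by the
\emph{scheme} of $f$. This consists of a cyclic order at each vertex and a sign
on each edge, taken up to switching. To \emph{switch} a vertex is to reverse its
cyclic order and change the signs of its edges. Let $S(f)$ be the closed surface
obtained by capping off the neighborhood with discs, which we call \emph{faces}.
It has one component for each component of $G$.

We shall use two operations. For the first, let $c$ be a two-sided simple closed
curve disjoint from $f$. Let $\beta$ be an arc from $c$ to an interior point of
an edge $e$, otherwise disjoint from $f$ and $c$. Replace a short piece of $e$
by a path that runs along $\beta$, once around beside $c$, and back along
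$\beta$. This is a move, which we call a \emph{slide}. It does not change the
scheme.

\begin{lemma}\label{red}
Choose one face in each component of $S(f)$. Then $f$ is equivalent to an
embedding with the same scheme, in which every other face is a disc in $\Sigma$,
and the chosen faces border a single connected region.
\end{lemma}

\begin{proof}
The neighborhood of $f$ in $\Sigma$ may be regarded as $S(f)$ with a small hole
cut in each face. A slide around the boundary of a hole changes $f$, inside
$S(f)$, by an isotopy that passes an edge over this hole. So it transfers the
hole to the face on the other side of that edge. In this way we gather all the
holes into the chosen faces.

The other faces are now discs in $\Sigma$. Each component of $G$, together with
these discs, fills a subsurface with a single boundary circle. Since $\Sigma$ is
connected, so is the complement of these subsurfaces.
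\end{proof}

Until the closing remark we assume that $G$ is connected and has an edge. Lemma
\ref{red} then says that, after some slides, $f$ is obtained from its cellular
embedding in $S(f)$ by a connected sum with a closed surface $R$. The sum is
taken in a face of our choice. If $f$ already has this form, then changing the
face does not change $R$. If $f$ is flat, then $R\cong\Sigma$ and the new
embedding lies in a disc.

\begin{lemma}\label{type}
We have $f\approx f'$ in each of the following cases.
\begin{enumerate}
\item $\Sigma$ is oriented, and $f,f'$ have the same rotation system.
\item $\Sigma$ is non-orientable, $f,f'$ have the same scheme, and they are
flat.
\item $\Sigma$ is non-orientable, $f,f'$ have the same scheme, and each is
obtained from a cellular embedding in $\RP$ by a connected sum, in one face,
with the same surface $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
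Apply Lemma \ref{red} to $f$ and $f'$, with corresponding faces. In each case
the two summands $R$ are homeomorphic. The identification of the neighborhoods
of $f$ and $f'$ extends over the faces that are discs. It extends over the
remaining region as well, because a compact connected surface with one boundary
circle has a homeomorphism that reverses this circle. In case (1) the resulting
homeomorphism preserves the orientation.
\end{proof}

We turn to the second operation. Let $I$ be an interval of consecutive edges at
a vertex $v$. We denote by $T_{v,I}$ the operation on cyclic orders and signs
which reverses the order of $I$ at $v$ and changes the signs of the edges of
$I$.

For a loop $\lambda$ based at $v$ in $\Sigma-(V-\{v\})$, let $P_\lambda\in\M$ be
the class obtained by pushing $v$ once along $\lambda$. The loops $\lambda$ with
$P_\lambda\in\M_f$ form a subgroup $N_v$ of $\pi_1(\Sigma-(V-\{v\}),v)$. Since
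$hP_\lambda h^{-1}=P_{h(\lambda)}$, this subgroup is invariant under $\M_f$.

\begin{lemma}\label{twist}
Let $\alpha$ be a simple loop at $v$ that meets $f$ only in $v$, with both of
its ends in the same corner.
\begin{enumerate}
\item Suppose that $\alpha$ is one-sided, and that $I$ is an interval of edges
beginning at this corner. Then $f$ is equivalent to an embedding whose scheme is
obtained from that of $f$ by $T_{v,I}$. The two embeddings agree outside a
neighborhood of $\alpha$.
\item Whether $\alpha$ is one-sided or two-sided, $\alpha\in N_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=(e_1,\dots,e_k)$ be any interval beginning at the given corner. Choose
polar coordinates near $v$ in which these edges are rays at angles
$0<\theta_1<\dots<\theta_k$. After reversing $\alpha$ if necessary, we may
assume that it leaves $v$ at angle 0 and returns at a small negative angle.

Choose small radii $r_1>\dots>r_k$ and small angles
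$\epsilon_1>\dots>\epsilon_k>0$. For $j=1,\dots,k$ in turn, reroute $e_j$ as
follows. It keeps its old route until it comes within distance $r_j$ of $v$. It
then runs along the circle of radius $r_j$ to the angle $\epsilon_j$, turns
outward, and follows a parallel copy of $\alpha$ to $v$. The circular arc passes
the angles $\theta_1,\dots,\theta_{j-1}$ only after the edges there have been
withdrawn to larger radii. So each step is a move.

The edges of $I$ arrive at $v$ as an interval, in their old place among the
other edges. If $\alpha$ is one-sided, then their order is reversed and their
signs are changed. This proves (1).

If $I$ consists of all the edges at $v$, then the same embedding is obtained by
dragging $v$ along $\alpha$, with its edges trailing behind it. So this
embedding is $P_\alpha f$, which proves (2).
\end{proof}

For orientable $\Sigma$, the next proposition is a form of the result of [B] on
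fixed rotation systems. The proof below covers both kinds of surface.

\begin{prop}\label{all}
If $f$ is flat, then $\M_f=\M$.
\end{prop}

\begin{proof}
By Lemma \ref{red} we may assume that $f$ lies in the interior of a closed disc
$D$. Let $\Sigma_0$ be the closure of $\Sigma-D$. Choose disjoint simple arcs
$\beta_v$ in $D$, one from each vertex $v$ to $\partial D$, transverse to the
edges. We show that $N_v$ is the whole fundamental group, for every $v$.

\emph{Step 1}: $\beta_v\,\pi_1(\Sigma_0)\,\beta_v^{-1}\subseteq N_v$. Consider
the crossing of $\beta_v$ with an edge that is nearest to $\partial D$. A slide
of this edge along $\beta_v$ and around $\partial D$ removes the crossing. It
creates no new crossing with $\beta_v$, and it keeps the embedding inside $D$.
By repeating this we find $f_v\sim f$, inside $D$, which meets $\beta_v$ only in
$v$.

Let $a$ be a simple loop in $\Sigma_0$, based at the end of $\beta_v$. Then
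$\beta_va\beta_v^{-1}$ is homotopic to a loop as in Lemma \ref{twist} for $f_v$.
Since $\M_{f_v}=\M_f$, it belongs to $N_v$. Simple loops generate
$\pi_1(\Sigma_0)$, so Step 1 follows.

\emph{Step 2}: \emph{$N_v$ contains a loop around each vertex $u\neq v$.} Since
$\Sigma$ is not the sphere, $\Sigma_0$ contains a one-holed torus or a M\"obius
band. So it contains simple loops $a$ and $b$, based at the ends of $\beta_v$
and $\beta_u$, that cross transversally exactly once. Let
$\lambda=\beta_va\beta_v^{-1}$ and $\mu=\beta_ub\beta_u^{-1}$, made simple by a
small perturbation.

By Step 1, $\lambda\in N_v$ and $P_\mu\in\M_f$. Hence
$P_\mu(\lambda)\lambda^{-1}\in N_v$. When $u$ is pushed along $\mu$, it catches
$\lambda$ at the crossing and drags it along the rest of $\mu$. So
$P_\mu(\lambda)\lambda^{-1}$ is a loop that travels towards $u$ along a path
$\beta_vp_u\beta_u^{-1}$, with $p_u$ in $\Sigma_0$, goes once around $u$, and
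returns along the same path.

The loops of Steps 1 and 2 generate $\pi_1(\Sigma-(V-\{v\}),v)$, because cutting
$D$ along the arcs $\beta_u$, $u\neq v$, leaves a disc. Thus $\M_f$ contains
every point push.

Point pushes generate the kernel of the map from $\M$ to the mapping class group
of $\Sigma$, see [Bi]. Every class in the image of this map is represented by a
homeomorphism which is the identity on $D$. (For orientable $\Sigma$ the class
preserves the orientation. For non-orientable $\Sigma$ any two embeddings of a
disc are isotopic.) Such a homeomorphism fixes $f$, and so $\M_f=\M$.
\end{proof}

\begin{cor}\label{c3}
If $f\approx f'$ and $f'$ is flat, then $f\sim f'$.
\end{cor}

\begin{proof}
For some $h\in\M$ we have $f\sim hf'$, and $hf'\sim f'$ by Proposition
\ref{all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $f,f'$ be flat. Their schemes are given by planar rotation systems
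$\pi,\pi'$, with all signs positive. Every planar rotation system is realized by
a flat embedding. By Lemma \ref{flip}, Lemma \ref{type}(2) and Corollary
\ref{c3}, it is enough to prove $f\approx f'$ when $\pi'$ is obtained from $\pi$
by one flip.

Let the curve of the flip pass through the vertices $u$ and $v$. Let $I$ and $J$
be the intervals of edges at $u$ and at $v$ on the reflected side. If the curve
passes through fewer than two vertices, the missing intervals are empty. Call
the other vertices on the reflected side \emph{inner}. Thus $\pi'$ is obtained
from $\pi$ by reversing $I$, $J$, and the cyclic orders at all inner vertices.

We claim that $T_{u,I}\pi$ and $T_{v,J}\pi'$ are the same scheme. Switch all the
inner vertices in $T_{v,J}\pi'$. The cyclic orders are then those of $\pi$,
except that $I$ is reversed at $u$. An edge from $v$ to an inner vertex has had
its sign changed twice. An edge from $u$ to an inner vertex has had its sign
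changed once, and so has the edge $uv$ if it lies on the reflected side. All
other edges are positive. This is $T_{u,I}\pi$, as claimed.

Fix a decomposition $\Sigma\cong\RP\#R$. By Lemma \ref{red}, we may assume that
$f$ is a cellular embedding in the sphere, with both summands attached in the
face at the corner where $I$ begins. Take a one-sided simple loop from this
corner through the summand $\RP$, and apply Lemma \ref{twist}(1). This gives
$f_1\sim f$ with scheme $T_{u,I}\pi$, lying in $\RP$ away from the disc at which
$R$ is attached. (If $I$ is empty, take $f_1=f$.) In the same way we obtain
$f_1'\sim f'$ with scheme $T_{v,J}\pi'$.

Since $f_1$ lies in $\RP$, the surface $S(f_1)=S(f_1')$ is the sphere or $\RP$.
In the first case $f_1$ and $f_1'$ are flat. In the second case they are
cellular in $\RP$. By Lemma \ref{type}(2) or (3) we have $f_1\approx f_1'$, and
so $f\approx f'$.
\end{proof}

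\begin{proof}[Proof of Theorem \ref{t2}]
(1) Let $\sigma,\sigma'$ be rotation systems that agree on $G-e$, with
$g(\sigma)<g$. Embed $G$ cellularly according to $\sigma$. Attach a tube,
preserving orientability, whose feet lie in the two corners of $G-e$ into which
$\sigma'$ inserts $e$. Attach further handles until the genus is $g$. Identify
this surface with $\Sigma$, preserving the orientation and placing the vertices
at $V$.

Rerouting $e$ through the tube is a move, and it changes the rotation system
from $\sigma$ to $\sigma'$. By Lemma \ref{type}(1), every embedding with system
$\sigma$ is related by $\approx$ to every embedding with system $\sigma'$.

Now let $f$ have rotation system $\pi$, with $g(\pi)+\pw(G)<g$, and let $f'$ be
flat. By Lemma \ref{up}, their systems are $(g-1)$-joined. Hence $f\approx f'$,
and Corollary \ref{c3} gives $f\sim f'$.

(2), (3) The rotation system of an embedding in $\Sigma$ has genus at most $g$,
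and a move replaces it by an adjacent system. So equivalent embeddings have
$g$-joined systems, and Corollary \ref{c1} applies. This argument does not use
that $G$ is connected.
\end{proof}

It remains to remove the assumption that $G$ is connected from Theorems \ref{t1}
and \ref{t2}(1). We may assume that $G$ has an edge. Let $x$ and $y$ be vertices
in different components. By Lemma \ref{red}, each of the two given embeddings is
equivalent to one in which $x$ and $y$ lie on a common region. It then extends
to $G+xy$. Adding this bridge preserves flatness, and in the oriented case it
preserves the genus of the rotation system. Concatenate optimal path
decompositions of the components, and always take $x$ from the last bag of one
and $y$ from the first bag of the next. Then the pathwidth does not increase.
After finitely many such steps the graph is connected, and a sequence of moves
for the larger graph restricts to one for $G$.

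Finally, flatness cannot be dropped from Theorem \ref{t1}. Embed $K_4$ in $\RP$
with three quadrilateral faces. Deleting any edge merges two faces into a disc,
which has just one corner at each end of that edge. So every move is an isotopy,
and this embedding of a planar graph is equivalent to no flat one.

\end{document}
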